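\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tests}{\mathcal{R}}
\newcommand{\Diff}{\mathcal{D}}

\title{The Wadge Hierarchy of Regular Tree Languages\\ in $\Delta^0_2$ Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to compute the Wadge degree of any regular language of infinite trees in the Borel class $\Delta^0_2$, given by a nondeterministic parity automaton. For each countable ordinal $\xi\geq 1$, deciding whether a regular tree language lies on the level $\xi$ of the difference hierarchy of open sets is EXPTIME-complete. This solves a problem of Boja\'nczyk, Cavallari, Place and Skrzypczak, who settled the finite levels.
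\end{abstract}

\section{Introduction}

The Wadge hierarchy orders sets by continuous reducibility. For regular languages of infinite words it was described effectively by Wagner \cite{wagner}, and for deterministic languages of infinite trees by Murlak \cite{murlak}. In both cases the degree of a language is read off from patterns of loops in a deterministic automaton. Tree automata cannot be determinised, and much less is known about arbitrary regular tree languages.

The part of the hierarchy inside $\Delta^0_2$ consists of Hausdorff's difference classes $\Diff_\xi$ for $\xi<\omega_1$, their duals, and the self-dual degrees between them. Boja\'nczyk and Place \cite{bp} showed how to decide whether a regular tree language is a Boolean combination of open sets, that is, whether it lies in $\Diff_\xi$ for some finite $\xi$. Boja\'nczyk, Cavallari, Place and Skrzypczak \cite{bcps} gave procedures for each finite level and, correcting an argument from \cite{fm}, for the whole of $\Delta^0_2$. Cavallari, Michalewski and Skrzypczak \cite{cms} did the same for $\Pi^0_2$. The transfinite levels cannot be ignored, as Duparc and Murlak \cite{dm} found regular languages in all Wadge degrees of rank below $\omega^\omega$. An effective characterisation of the classes $\Diff_\xi$ for $\omega\leq\xi<\omega_1$, beginning with $\Diff_\omega$, is the problem left open in \cite[Section~1]{bcps}. The same paper observes that no way was known to extend the method of patterns to nondeterministic automata.

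In this paper we solve the problem for all $\xi$, with optimal complexity. More generally, we compute the exact Wadge degree of every regular language in $\Delta^0_2$. Together with \cite{cms}, this makes Wadge reducibility between two regular tree languages decidable as soon as one of them is in $\Sigma^0_2\cup\Pi^0_2$.

The idea we build on is Murlak's \emph{replication} \cite{murlak}. A loop of a tree automaton sends a copy of some state sideways each time it is traversed. A player of a Wadge game can collect any finite number of these copies and then use them one after another. In \cite{murlak} this leads from the canonical automaton $C_{\omega^k}$ to $C_{\omega^{k+1}}$. We define replicating loops for nondeterministic automata and prove that, inside $\Delta^0_2$, they are the only way for a regular language to pass from rank $\omega^k$ to rank $\omega^{k+1}$.

Three other sources should be named. For $k=0$ our pattern is close to the failure of one of the identities in \cite{bp,bcps}. We measure languages by Hausdorff's residues, in the form of the oscillation rank, whose good behaviour at powers of $\omega$ was exploited by Kechris and Louveau \cite{kl}. Finally, playing an indecomposable ordinal against a finite family of components is Delhomm\'e's technique for automatic structures \cite{delhomme}.

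\section{Automata}\label{sect:automata}

A \emph{tree} over a finite alphabet $\Sigma$ is a function $t\colon\{0,1\}^*\to\Sigma$. The set of all trees is denoted by $T$, and $a(t_0,t_1)$ is the tree with the root labelled $a$ and the subtrees $t_0,t_1$.

A \emph{nondeterministic parity automaton} $A$ has a finite set of states $Q$, an initial state $q_0$, a set of transitions contained in $Q\times\Sigma\times Q\times Q$, and a priority for each state. A \emph{run} labels the nodes of a tree with states according to the transitions. It is \emph{accepting} if on each path the highest priority seen infinitely often is even. The language $L(A)$ consists of the trees with an accepting run from $q_0$, and such languages are called \emph{regular}. We fix an automaton $A$ of size $n\geq 2$. In particular, $|Q|\leq n$ and $|\Sigma|\leq n$.

The \emph{type} of a tree is the set of states from which it has an accepting run. Let $T_h$ be the set of trees of type $h$, and let $H=\{h\subseteq Q : T_h\neq\emptyset\}$. We also use sets of states as sets of initial states, and in this role we call them \emph{tests}. The language of a test $R\subseteq Q$ is
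\[L_R=\bigcup\{T_h : h\cap R\neq\emptyset\}.\]
Thus $L(A)=L_{\{q_0\}}$. There are at most $2^n$ types and at most $2^n$ tests.

A \emph{prefix} $p$ is a finite tree in which every inner node has two children and a label from $\Sigma$. Its leaves are unlabelled. They are called \emph{holes} and are numbered $1,\ldots,m$. We write $p[t_1,\ldots,t_m]$ for the result of putting the tree $t_j$ in the hole $j$, and extend this notation to sets of trees.

Let $\bar h=(h_1,\ldots,h_m)$ be types. By $p(\bar h)$ we denote the set of states from which $A$ has a partial run on $p$ with a state from $h_j$ in each hole $j$. Given a test $R$ and a hole $i$, the test \emph{induced in $i$}, written $R\langle p,i,\bar h\rangle$, is the set of states that can occur in the hole $i$ in a partial run that starts in $R$ and has a state from $h_j$ in each hole $j\neq i$. It does not depend on $h_i$, which may be left unspecified. Acceptance of a path does not depend on its finite beginning, so if each $t_j$ has type $h_j$, then $p[t_1,\ldots,t_m]$ has type $p(\bar h)$, and
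\begin{equation}\label{eq:induced}
p[t_1,\ldots,t_m]\in L_R \iff t_i\in L_{R\langle p,i,\bar h\rangle}.
\end{equation}
Partial runs can be cut and glued at any node. Hence both notions can be evaluated node by node: types from the holes upwards, and induced tests from the root downwards.

A \emph{safety automaton} $S$ has states and transitions $(s,a,s_0,s_1)$, but no acceptance condition. We write $|S|$ for its number of states, and $X_s$ for the set of trees that have a run from $s$. All our algorithms are built from the following \emph{basic check}.

\begin{lem}\label{basic}
Given a state $s$ of a safety automaton $S$ and a set $h\subseteq Q$, one can decide whether $X_s\cap T_h\neq\emptyset$ in time $(2|S|)^{n^{O(1)}}$. In particular, $H$ can be computed in exponential time.
\end{lem}

\begin{proof}
The set $T_h$ is an intersection of languages $L_{\{q\}}$ and their complements, so it has an alternating parity automaton of polynomial size. This can be converted to a nondeterministic one with $2^{n^{O(1)}}$ states and $n^{O(1)}$ priorities \cite{ms}. Take its product with $S$. Emptiness of an automaton of size $N$ with $d$ priorities is decidable in time $N^{O(d)}$ (see \cite{gtw}).
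\end{proof}

\section{Topology}\label{sect:topology}

Our reference for descriptive set theory is \cite{kechris}. We give $T$ the product topology. It is compact and metrisable, and the sets $p[T,\ldots,T]$ form a basis of clopen sets. Each prefix with $m$ holes defines a homeomorphism of $T^m$ onto such a set. By K\"onig's Lemma, the sets $X_s$ are closed. All spaces below are closed subsets of finite powers of spaces of trees, and $\cl$ stands for closure.

The class $\Sigma^0_2$ consists of the countable unions of closed sets, $\Pi^0_2$ consists of their complements, and $\Delta^0_2=\Sigma^0_2\cap\Pi^0_2$. For a countable ordinal $\xi$, a set $L$ belongs to the \emph{difference class} $\Diff_\xi$ if there is a non-decreasing sequence of open sets $(U_\eta)_{\eta<\xi}$ such that $x\in L$ iff the least $\eta$ with $x\in U_\eta$ exists and has parity opposite to that of $\xi$. Limit ordinals count as even.

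\begin{thm}[Hausdorff, Baire; see {\cite[22.27, 24.15]{kechris}}]\label{hausdorff}
The following are equivalent: $L\in\Delta^0_2$; $L\in\Diff_\xi$ for some $\xi<\omega_1$; there is no non-empty closed set in which both $L$ and its complement are dense. \qed
\end{thm}

A \emph{reduction} of $L\subseteq X$ to $M\subseteq Y$ is a continuous map $\varphi\colon X\to Y$ with $L=\varphi^{-1}(M)$. If one exists, we write $L\leq_W M$. The classes of mutually reducible sets are the \emph{Wadge degrees}. A set is \emph{hard} for a class if all sets in the class reduce to it. Determinacy of the Wadge game gives the next statement.

\begin{thm}[Wadge; see {\cite[21.14]{kechris}}]\label{wadge}
If $L\subseteq X$ and $M\subseteq Y$ are Borel and $X,Y$ are non-empty, then $L\leq_W M$ or $M\leq_W X\setminus L$. \qed
\end{thm}

The last result we quote is needed only for part (3) of the main theorem.

\begin{thm}[Cavallari, Michalewski, Skrzypczak \cite{cms}]\label{gdelta}
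It is decidable whether a regular tree language is in $\Pi^0_2$. If it is not, then it is $\Sigma^0_2$-hard. \qed
\end{thm}

\section{The Main Result}

For each countable ordinal $\xi$ we are interested in the following problem.

\begin{center}
\fbox{\begin{tabular}{rl}
\textsc{Problem}: & Membership in $\Diff_\xi$\\
\textsc{Input}: & A nondeterministic parity tree automaton $A$\\
\textsc{Question}: & $L(A)\in\Diff_\xi$?
\end{tabular}}
\end{center}

An ordinal $\xi<\omega^\omega$ has a unique presentation $\omega^{k_1}+\dots+\omega^{k_r}$ with $k_1\geq\dots\geq k_r$. We call it the \emph{normal form} of $\xi$, and let $\|\xi\|=\sum_i(k_i+1)$.

In Sect.~\ref{sect:ranks} we assign to each $\Delta^0_2$ set a \emph{name} $(\rho,\sigma)$, where $\rho$ is an ordinal and $\sigma$ is a non-empty subset of $\{0,1\}$. If $L$ and $M$ have the names $(\rho,\sigma)$ and $(\rho',\sigma')$, then
\begin{equation}\label{eq:order}
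L\leq_W M \iff \rho<\rho' \ \text{ or }\ (\rho=\rho' \text{ and } \sigma\subseteq\sigma').
\end{equation}
Names are thus notations for Wadge degrees: $(\rho,\{0\})$ stands for the $\Diff_\rho$-complete sets, $(\rho,\{1\})$ for their complements, and $(\rho,\{0,1\})$ for the least degree above both.

\begin{thm}\label{main}
Let $A$ and $B$ be nondeterministic parity tree automata, and let $n$ be the size of $A$.
\begin{enumerate}[\upshape(1)]
\item For every ordinal $1\leq\xi<\omega_1$, membership in $\Diff_\xi$ is EXPTIME-complete. If $\xi<\omega^\omega$ is part of the input, the problem can be solved in time $2^{\|\xi\|\cdot n^{O(1)}}$.
\item If $L(A)\in\Delta^0_2$, then its name $(\rho,\sigma)$ can be computed from $A$, with $\rho$ in normal form.
\item It is decidable whether at least one of $L(A)$, $L(B)$ is in $\Sigma^0_2\cup\Pi^0_2$, and if so, whether $L(A)\leq_W L(B)$.
\end{enumerate}
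\end{thm}

We make no claim about pairs of languages that both lie outside $\Sigma^0_2\cup\Pi^0_2$.

The proof takes the rest of the paper. We first express names in terms of an iterated derivative of closed sets (Sect.~\ref{sect:ranks}). Then we show that $\omega^k$ steps of the derivative can be performed on a safety automaton at once, provided we know from which states the result is non-empty (Sect.~\ref{sect:operations}). To obtain this information we introduce a pattern called a replicator, and prove that it forces rank at least $\omega^{k+1}$ (Sect.~\ref{sect:replication}). The converse is the main step (Sect.~\ref{sect:completeness}). The pattern itself only mentions $\omega^k$ steps of the derivative, so a recursion on $k$ gives the algorithm (Sect.~\ref{sect:algorithm}).

\section{Ranks and Degrees}\label{sect:ranks}

The material of this section is classical. We include the proofs to fix the exact form in which we use it. For a set $L$ and a closed set $X$, the \emph{derivative}
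\[\partial_L X=\cl(X\cap L)\cap\cl(X\setminus L)\]
is the boundary of $L$ within $X$. Let $\partial^0_LX=X$ and $\partial_L^{\alpha+1}X=\partial_L\partial_L^\alpha X$, and take intersections at limit ordinals. These operators are monotone, they only shrink their argument, and $\partial_L^{\alpha+\beta}X=\partial_L^\beta\partial_L^\alpha X$.

Let $X\neq\emptyset$. If some $\partial_L^\alpha X$ is empty, then by compactness there is a greatest $\alpha$ with $\partial_L^\alpha X\neq\emptyset$. We call it the \emph{rank} of $L$ on $X$, and denote it by $\rk_LX$. Otherwise $\rk_LX=\infty$. We put $\rk_L\emptyset=-1$. By Theorem~\ref{hausdorff}, the rank of a $\Delta^0_2$ set is never $\infty$. In terms of the Wadge game, the rank is the ordinal number of times a player confined to $X$ can change his mind about ending up in $L$.

\begin{lem}\label{rules}
Let $X,Y$ be closed sets and $\alpha$ an ordinal.
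\begin{enumerate}[\upshape(1)]
\item If $\varphi\colon X\to Y$ reduces $L\cap X$ to $M\cap Y$, then $\varphi(\partial_L^\alpha X)\subseteq\partial_M^\alpha Y$. Hence $\rk_LX\leq\rk_MY$.
\item $\partial_L^\alpha(X\cup Y)=\partial_L^\alpha X\cup\partial_L^\alpha Y$.
\item If $V$ is clopen, then $\partial_L^\alpha(X\cap V)=V\cap\partial_L^\alpha X$.
\item If $L\cap X$ is a Boolean combination of finitely many sets of rank less than $\omega^k$ on $X$, then $\rk_LX<\omega^k$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three items follow by induction from the case $\alpha=1$, which is immediate for (1) and (3). For (2), take $x\in\partial_L(X\cup Y)$ and assume by symmetry that $x\in L$. Then $x$ lies in, say, $\cl(X\setminus L)\subseteq X$. So $x\in X\cap L$ and $x\in\partial_LX$. At limit steps, use the fact that decreasing intersections commute with finite unions.

For (4), call the sets $L_1,\ldots,L_m$, and let $r_i(x)$ be the greatest $\alpha$ with $x\in\partial_{L_i}^\alpha X$. By the definition of the derivative,
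\begin{equation}\label{eq:local}
\begin{gathered}
\text{all $y\in X$ close enough to $x$ satisfy $r_i(y)\leq r_i(x)$,}\\
\text{with strict inequality if exactly one of $x,y$ is in $L_i$.}
\end{gathered}
\end{equation}
Let $r(x)$ be the natural (Hessenberg) sum of $r_1(x),\ldots,r_m(x)$. The natural sum is strictly increasing in each argument, so $r$ has the property \eqref{eq:local} with respect to $L$. It follows by induction that $r\geq\alpha$ on $\partial_L^\alpha X$. Indeed, a point of $\partial_L^{\alpha+1}X$ is a limit of points of $\partial_L^\alpha X$ on the other side of $L$. The ordinals below $\omega^k$ are closed under natural sums, so $\partial_L^{\omega^k}X=\emptyset$.
\end{proof}

The \emph{name} of a $\Delta^0_2$ subset $L$ of a non-empty space $X$ is the pair $(\rho,\sigma)$, where $\rho=\rk_LX$ and $\sigma$ is the set of values that the characteristic function of $L$ takes on $\partial_L^\rho X$.

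\begin{prop}\label{names}
The equivalence \eqref{eq:order} holds for all $\Delta^0_2$ sets $L\subseteq X$ and $M\subseteq Y$. Moreover, $L\in\Diff_\xi$ iff $L\cap\partial_L^\xi X=\emptyset$.
\end{prop}

\begin{proof}
The implication from left to right in \eqref{eq:order} follows from Lemma~\ref{rules}(1). Assume the right-hand side. If $\rho<\rho'$ or $\sigma$ is a singleton, the implication just proved excludes $M\leq_WX\setminus L$, and so $L\leq_WM$ by Theorem~\ref{wadge}. In the remaining case $\rho=\rho'$ and $\sigma=\sigma'=\{0,1\}$. As $L$ is relatively clopen in $\partial_L^\rho X$, we can split $X$ into two clopen parts on which $L$ has the names $(\rho,\{0\})$ and $(\rho,\{1\})$. On each part there is a reduction to $M$, and we take their union.

Let $L\in\Diff_\xi$ be given by $(U_\eta)_{\eta<\xi}$. Let $r(x)$ be the least $\eta$ with $x\in U_\eta$, or $\xi$ if there is none. Then $r$ has the property \eqref{eq:local} with respect to $L$. Hence $r=\xi$ on $\partial_L^\xi X$, and this set is disjoint from $L$.

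Conversely, if $L\cap\partial_L^\xi X=\emptyset$, then $\partial_L^{\xi+1}X=\emptyset$. Let $r(x)\leq\xi$ be the greatest $\alpha$ with $x\in\partial^\alpha_LX$. Choose $r'(x)\in\{r(x),r(x)+1\}$ so that its parity is opposite to that of $\xi$ iff $x\in L$. Then $r'\leq\xi$, and by \eqref{eq:local} the sets $U_\eta=\{x:r'(x)\leq\eta\}$ are open. They witness $L\in\Diff_\xi$.
\end{proof}

\section{Operations}\label{sect:operations}

From now on we write $\partial_R$ and $\rk_R$ for $\partial_{L_R}$ and $\rk_{L_R}$, and $\theta$ always denotes an ordinal $\omega^k$ with $0\leq k<\omega$. Let
\[\Tests=\{R\subseteq Q : L_R\in\Delta^0_2\}.\]
By \eqref{eq:induced}, a test induced by $R\in\Tests$ and types from $H$ is again in $\Tests$. It is known that $\Tests$ is computable \cite{bcps,cms}. Here is a short proof, which also gives the time bound we need.

\begin{prop}\label{tests}
The set $\Tests$ can be computed in time $2^{n^{O(1)}}$.
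\end{prop}

\begin{proof}
We use an elementary fact: if a finite union of sets is dense in a non-empty space, then one of them is dense in some non-empty clopen subset.

For $h,h'\in H$, let $K_{h,h'}$ be the largest closed set in which both $T_h$ and $T_{h'}$ are dense. It is the closure of the union of all such sets. Let $E^*=\{(h,h'):K_{h,h'}\neq\emptyset\}$. By Theorem~\ref{hausdorff} and two applications of the fact above, $R\notin\Tests$ iff there is $(h,h')\in E^*$ such that $R$ meets $h$ but not $h'$. It remains to compute $E^*$.

For $E\subseteq H\times H$, let $S_E$ be the safety automaton with the states $E$ and all transitions $((h,h'),a,(h_0,h_0'),(h_1,h_1'))$ such that $h=a(h_0,h_1)$ and $h'=a(h_0',h_1')$. Call $E$ \emph{stable} if, in $S_E$, each set $X_{(h,h')}$ meets both $T_h$ and $T_{h'}$. We claim that $E^*$ is the greatest stable set.

Let $E$ be stable. Cut a run from $(h,h')$ at any depth, and fill each hole carrying a state $(g,g')$ with a tree from $X_{(g,g')}\cap T_g$. The result is in $X_{(h,h')}\cap T_h$. So $T_h$ is dense in $X_{(h,h')}$, and likewise $T_{h'}$. Hence $E\subseteq E^*$.

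To see that $E^*$ is stable, use the elementary fact again. Each non-empty relatively open subset of $K_{h,h'}$ contains a non-empty relatively clopen set $V$ in which two sets $a(T_{h_0},T_{h_1})\subseteq T_h$ and $a(T_{h'_0},T_{h'_1})\subseteq T_{h'}$ are dense. The left subtrees of trees from $V$ form a compact set in which $T_{h_0}$ and $T_{h_0'}$ are dense, and similarly on the right. Thus $V\subseteq a(K_{h_0,h_0'},K_{h_1,h_1'})$. There are finitely many sets of the latter form and they are closed, so they cover $K_{h,h'}$. Applying this from the root downwards, we get a run of $S_{E^*}$ from $(h,h')$ on every tree in $K_{h,h'}$. So $E^*$ is stable.

To compute $E^*$, start from $H\times H$ and keep deleting the pairs that violate stability. This takes $2^{O(n)}$ basic checks.
\end{proof}

Besides the derivative we need one more operator on closed sets. For $h\in H$ let
\[\Gamma_hZ=\cl(Z\cap T_h).\]
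A player who stays in $\Gamma_hZ$ keeps the option of finishing in $Z$ with a tree of type $h$. This operator is also monotone and shrinking. Closure commutes with finite unions and products, so
\begin{equation}\label{eq:gamma}
\Gamma_h\,p[Z_1,\ldots,Z_m]=\bigcup_{p(\bar h)=h}p[\Gamma_{h_1}Z_1,\ldots,\Gamma_{h_m}Z_m].
\end{equation}
The corresponding rule for the derivative says that $\theta$ changes of mind can always be made in a single hole.

\begin{lem}[Product Lemma]\label{product}
For every prefix $p$, test $R$ and closed sets $Z_1,\ldots,Z_m$,
\[\partial_R^\theta\,p[Z_1,\ldots,Z_m]=\bigcup_{i,\bar h}\;p\big[\Gamma_{h_1}Z_1,\ldots,\partial^\theta_{R\langle p,i,\bar h\rangle}Z_i,\ldots,\Gamma_{h_m}Z_m\big],\]
where $i$ ranges over the holes, and $\bar h$ over the assignments of types to the other holes.
\end{lem}

\begin{proof}
Fix $i$, $\bar h$, and trees $t_j\in Z_j\cap T_{h_j}$ for $j\neq i$. By \eqref{eq:induced} and Lemma~\ref{rules}(1), the left-hand side contains $p[t_1,\ldots,t_m]$ for each $t_i\in\partial^\theta_{R\langle p,i,\bar h\rangle}Z_i$. Being closed, it contains the whole term indexed by $i,\bar h$.

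Now let $x=p[x_1,\ldots,x_m]$, with $x_j\in Z_j$, lie outside the right-hand side. Put $H_j=\{h:x_j\in\Gamma_hZ_j\}$, and call $(i,\bar h)$ \emph{relevant} if $h_j\in H_j$ for all $j\neq i$. For relevant $(i,\bar h)$ we have $x_i\notin\partial^\theta_{R\langle p,i,\bar h\rangle}Z_i$. Hence each $x_i$ has a clopen neighbourhood $V_i$ that is disjoint from these finitely many closed sets, and from $\Gamma_hZ_i$ for all $h\notin H_i$.

Let $Y=p[Z_1\cap V_1,\ldots,Z_m\cap V_m]$, and for relevant $(i,\bar h)$ let
\[M_{i,\bar h}=\{p[y_1,\ldots,y_m]\in Y : y_i\in L_{R\langle p,i,\bar h\rangle}\}.\]
By Lemma~\ref{rules}(1,3), applied to the projection on the hole $i$, this set has rank less than $\theta$ on $Y$.

Suppose that two trees from $Y$ belong to the same sets $M_{i,\bar h}$. Transform one into the other by replacing the contents of the holes one at a time. At each step the other holes have types from the sets $H_j$, so by \eqref{eq:induced} membership in $L_R$ does not change. Thus $L_R\cap Y$ is a Boolean combination of the sets $M_{i,\bar h}$. By Lemma~\ref{rules}(4), $\partial_R^\theta Y=\emptyset$, and by Lemma~\ref{rules}(3), $x$ is not in the left-hand side.
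\end{proof}

We now turn both rules into operations on safety automata. Let
\[P_\theta(S)=\{(s,R) : s \text{ is a state of } S,\ R\in\Tests,\ \rk_RX_s\geq\theta\}.\]

\begin{lem}\label{constructions}
Let $S$ be a safety automaton.
\begin{enumerate}[\upshape(1)]
\item One can construct a safety automaton $\Gamma S$ with states $(s,h)$, $h\in H$, such that $X_{(s,h)}=\Gamma_hX_s$.
\item Given $P_\theta(S)$, one can extend $\Gamma S$ to a safety automaton $\partial^\theta S$ with additional states $[s,R]$, $R\in\Tests$, such that $X_{[s,R]}=\partial_R^\theta X_s$.
\end{enumerate}
Both automata have at most $2^{n+1}|S|$ states. Given $H$ and $\Tests$, the number of steps and of basic checks on $S$ is polynomial in $2^n|S|$.
\end{lem}

\begin{proof}
The set $X_s$ is the union of the sets $a(X_{s_0},X_{s_1})$ over the transitions $(s,a,s_0,s_1)$. Both operators commute with finite unions. Applying \eqref{eq:gamma} and the Product Lemma to prefixes with one inner node, we find that the closed sets $Y_{(s,h)}=\Gamma_hX_s$ and $Y_{[s,R]}=\partial^\theta_RX_s$ satisfy an explicit finite system of equations
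\[Y_z=\bigcup_{(z,a,z_0,z_1)\in\delta}a(Y_{z_0},Y_{z_1}).\]
Take for transitions those elements of $\delta$ for which $Y_z$, $Y_{z_0}$ and $Y_{z_1}$ are non-empty. Basic checks and $P_\theta(S)$ tell us which they are.

A tree from $Y_z$ has a run from $z$, built top-down from the equations. Conversely, suppose that $t$ has a run from $z$. Cut it at any depth and fill each hole carrying a state $z'$ with an element of $Y_{z'}$. By the equations, the result is in $Y_z$. Since $Y_z$ is closed, $t\in Y_z$.
\end{proof}

We close the section with two consequences of the rank not being $\infty$.

\begin{lem}\label{exact}
Let $R\in\Tests$ and $\rk_RX_s\geq\alpha$. There are a prefix $p$ and a partial run of $S$ on $p$ from $s$, with states $r_1,\ldots,r_m$ in the holes, such that $\rk_R\,p[X_{r_1},\ldots,X_{r_m}]=\alpha$.
\end{lem}

\begin{proof}
As the rank is not $\infty$, there is $x\in\partial_R^\alpha X_s\setminus\partial_R^{\alpha+1}X_s$. Take a prefix $p$ of $x$ such that $p[T,\ldots,T]$ is disjoint from $\partial_R^{\alpha+1}X_s$. By Lemma~\ref{rules}(3), the rank on $X_s\cap p[T,\ldots,T]$ is $\alpha$. This set is a finite union of sets of the required form, so Lemma~\ref{rules}(2) applies.
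\end{proof}

The next bound ensures that our algorithm stops. It agrees with the value $\omega^\omega$ conjectured in \cite{bcps}.

\begin{lem}\label{bound}
If $R\in\Tests$, then $\rk_RT<\omega^{2^n}$.
\end{lem}

\begin{proof}
Suppose $\rk_RT\geq\omega^k$, and let $j\leq k$. Lemma~\ref{exact}, for the one-state automaton recognising $T$, gives a prefix $p$ with $\rk_R\,p[T,\ldots,T]=\omega^j$. By the Product Lemma, some induced test $R'$ has $\rk_{R'}T\geq\omega^j$. By \eqref{eq:induced} and Lemma~\ref{rules}(1), equality holds. We have found $k+1$ tests with different ranks, so $k<2^n$.
\end{proof}

\section{Replicating Loops}\label{sect:replication}

It remains to compute $P_\theta(S)$. Let us recall how the ordinals grow in the deterministic case \cite{murlak}. A player goes round a loop many times, producing a token each time. Then he uses the tokens one by one. The tokens not yet used and the tokens already used are kept in accepting loops, where they have no influence on the outcome.

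For a nondeterministic automaton it is no longer true that a tree is accepted iff each of these subtrees is. What replaces ``accepting'' is a pair of conditions. A copy of the loop has no influence if it lies above the copy in use and preserves the test, or if it lies below and preserves the type.

A \emph{step} of a safety automaton is a transition $(s,a,s_0,s_1)$ together with a direction $d\in\{0,1\}$. It leads from $s$ to $s_d$, and its \emph{side state} is $s_{1-d}$. A \emph{path} $\pi$ from $s$ to $s'$ is a sequence of $\ell\geq0$ consecutive steps, with side states $r_1,\ldots,r_\ell$. It is a \emph{loop} if $\ell\geq1$ and $s=s'$. A path defines a prefix with $\ell$ side holes and one end hole, and
\[\pi[X_{r_1},\ldots,X_{r_\ell};X_{s'}]\subseteq X_s.\]
For $\bar h\in H^\ell$, we write $\pi_{\bar h}(g)$ for the type of the root when the side holes have types $\bar h$ and the end hole has type $g$. We write $R\pi_{\bar h}$ for the test induced in the end hole by $R$ and $\bar h$.

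A pair $(s',R')$ is \emph{reachable} from $(s,R)$ if there are a path $\pi$ from $s$ to $s'$ and types $\bar h$ such that $R'=R\pi_{\bar h}$ and $X_{r_j}\cap T_{h_j}\neq\emptyset$ for all $j$. In that case, filling the side holes gives a reduction, so
\begin{equation}\label{eq:reach}
\rk_{R'}X_{s'}\leq\rk_RX_s.
\end{equation}

\begin{defi}\label{replicator}
A \emph{$\theta$-replicator} at $(s,R)$ consists of a loop $\lambda$ from $s$ to $s$ with side states $r_1,\ldots,r_\ell$, a side hole $i$, a type $g$, vectors $\bar u,\bar w\in H^\ell$, and types $v_j$ for $j\neq i$, such that:
\begin{enumerate}[(R1)]
\item $X_s\cap T_g\neq\emptyset$;
\item either $R\lambda_{\bar u}=R$ and $\lambda_{\bar w}(g)=g$, or $\lambda_{\bar u}(g)=g$ and $R\lambda_{\bar w}=R$;
\item $\Gamma_{w_j}\Gamma_{v_j}\Gamma_{u_j}X_{r_j}\neq\emptyset$ for $j\neq i$;
\item $\Gamma_{w_i}\partial^\theta_{R'}\Gamma_{u_i}X_{r_i}\neq\emptyset$, where $R'$ is the test induced in the hole $i$ by $R$, the types $v_j$ in the other side holes, and $g$ in the end hole.
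\end{enumerate}
A pair \emph{admits} a $\theta$-replicator if there is one at some pair reachable from it.
\end{defi}

In (R3) and (R4) the time of the play runs from left to right. A copy of the loop first waits with types $\bar w$. Then it is in use, and the hole $i$ provides $\theta$ changes of mind. Finally it is used up, and has types $\bar u$. The two variants of (R2) correspond to using the copies from the top or from the bottom.

\begin{prop}\label{soundness}
If $(s,R)$ admits a $\theta$-replicator, then $\rk_RX_s\geq\theta\cdot\omega$.
\end{prop}

\begin{proof}
By \eqref{eq:reach} we may assume that the replicator is at $(s,R)$. Fix $t\in X_s\cap T_g$, and define the following subsets of $T^\ell$:
\[U=\prod_j(X_{r_j}\cap T_{u_j}),\qquad F=\cl U=\prod_j\Gamma_{u_j}X_{r_j},\qquad M=\{y:\lambda[y;t]\in L_R\}.\]
The set $M$ does not change if $t$ is replaced with another tree of type $g$. By (R3) and (R4) there is $z\in F$, with types $\bar w$, such that $z_j\in\Gamma_{v_j}\Gamma_{u_j}X_{r_j}$ for $j\neq i$, and $z_i\in\partial_{R'}^\theta\Gamma_{u_i}X_{r_i}$. The Product Lemma, with $\{t\}$ in the end hole, gives
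\begin{equation}\label{eq:z}
z\in\partial_M^\theta F.
\end{equation}

Take any $c\geq1$. Define a continuous map $\varphi\colon F^c\to X_s$ by
\[\varphi(y^1,\ldots,y^c)=\lambda[y^1;\lambda[y^2;\ldots\lambda[y^c;t]\ldots]],\]
and let $M'=\varphi^{-1}(L_R)$.

Assume the first variant of (R2), and put $G_b=F^b\times\{z\}^{c-b}$ for $0\leq b\leq c$. Let $b\geq1$ and $y^1,\ldots,y^{b-1}\in U$. The copies of $\lambda$ filled with these tuples preserve the test $R$, and the copies filled with $z$ preserve the type $g$. Therefore, for all $y\in F$,
\[(y^1,\ldots,y^{b-1},y,z,\ldots,z)\in M'\iff y\in M.\]
By \eqref{eq:z} and Lemma~\ref{rules}(1), $(y^1,\ldots,y^{b-1},z,\ldots,z)\in\partial_{M'}^\theta G_b$. Such tuples are dense in $G_{b-1}$, so $G_{b-1}\subseteq\partial_{M'}^\theta G_b$. It follows that $\emptyset\neq G_0\subseteq\partial_{M'}^{\theta\cdot c}F^c$, and hence $\rk_RX_s\geq\theta\cdot c$.

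For the second variant take $G_b=\{z\}^{c-b}\times F^b$. Now the copies filled with $z$ preserve the test, those filled with tuples from $U$ preserve the type, and the argument is the same.
\end{proof}

\section{Completeness}\label{sect:completeness}

We now show that nothing but replication can lead to rank $\theta\cdot\omega$. The plan is to pass to a prefix on which the rank is a huge but finite multiple of $\theta$. Each hole of this prefix can contribute only a bounded multiple of $\theta$, so many holes must take part. Ramsey's Theorem then finds a loop among them.

\begin{thm}\label{completeness}
Let $s^\circ$ be a state of a safety automaton $S$, and let $R^\circ\in\Tests$. Then $\rk_{R^\circ}X_{s^\circ}\geq\theta\cdot\omega$ if and only if $(s^\circ,R^\circ)$ admits a $\theta$-replicator.
\end{thm}

\begin{proof}
One implication is Proposition~\ref{soundness}. Assume that $\rk_{R^\circ}X_{s^\circ}\geq\theta\cdot\omega$.

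There are finitely many states $r$ and tests $R$. Hence there is a number $K\geq1$ such that, for all of them,
\begin{equation}\label{eq:gap}
\rk_RX_r<\theta\cdot\omega\implies\rk_RX_r<\theta\cdot K.
\end{equation}
By Ramsey's Theorem there is $c$ such that every colouring of the pairs from a $c$-element set with $2^{2n+1}|S|$ colours has a homogeneous set of size $5$. Put $N=K\cdot2^{n+c}$.

By Lemma~\ref{exact}, fix a prefix $p$ and a partial run of $S$ on $p$ from $s^\circ$, with states $r_1,\ldots,r_m$ in the holes, such that
\begin{equation}\label{eq:N}
\rk_{R^\circ}\,p[X_{r_1},\ldots,X_{r_m}]=\theta\cdot N.
\end{equation}

\medskip\noindent\emph{1. Dividing the rank into stages.}
We define closed sets $Z^e_j$, for $e=0,\ldots,N$, such that
\[\rk_{R^\circ}\,p[Z^e_1,\ldots,Z^e_m]\geq\theta\cdot(N-e).\]
In particular, all these sets will be non-empty. Let $Z^0_j=X_{r_j}$. For $e\geq1$, the rank on $\partial^\theta_{R^\circ}p[Z^{e-1}_1,\ldots,Z^{e-1}_m]$ is at least $\theta\cdot(N-e)$. By Lemma~\ref{rules}(2), so is the rank on one of the terms given by the Product Lemma. Let this term be indexed by $i_e,\bar h^e$. Put $R_e=R^\circ\langle p,i_e,\bar h^e\rangle$, and
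\[Z^e_{i_e}=\partial^\theta_{R_e}Z^{e-1}_{i_e},\qquad Z^e_j=\Gamma_{h^e_j}Z^{e-1}_j\quad\text{for }j\neq i_e.\]
We say that the hole $i_e$ is \emph{active at the stage $e$}.

\medskip\noindent\emph{2. Many holes are active.}
Fix a stage $e$, and let $(i,R)=(i_e,R_e)$. For $j\neq i$ the set $Z^e_j$ is non-empty, so $X_{r_j}$ contains a tree of type $h^e_j$. Put these trees in the holes $j\neq i$. By \eqref{eq:induced}, \eqref{eq:N} and Lemma~\ref{rules}(1), we get $\rk_RX_{r_i}\leq\theta\cdot N$. By \eqref{eq:gap}, $\rk_RX_{r_i}<\theta\cdot K$.

Suppose that the same pair $(i,R)$ occurs at $d$ stages. All operators are monotone and shrinking, so $\emptyset\neq Z^N_i\subseteq\partial_R^{\theta\cdot d}X_{r_i}$, and $d<K$. Thus each hole is active at fewer than $K\cdot2^n$ stages, and at least $2^c$ different holes are active at some stage.

\medskip\noindent\emph{3. The stages seen from a node.}
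For a node $y$ of $p$, let $p_y$ be the part of $p$ rooted in $y$, and let $s_y$ be the state of the fixed run in $y$. Let $Y^e_y$ be the set obtained by putting $Z^e_j$ in each hole $j$ of $p_y$. Then
\[X_{s_y}\supseteq Y^0_y\supseteq Y^1_y\supseteq\dots\supseteq Y^N_y\neq\emptyset.\]
If $i_e$ is not a hole of $p_y$, let $g^e_y$ be the type of $y$ determined by $\bar h^e$. By \eqref{eq:gamma},
\begin{equation}\label{eq:passive}
Y^e_y\subseteq\Gamma_{g^e_y}Y^{e-1}_y,\quad\text{and in particular}\quad X_{s_y}\cap T_{g^e_y}\neq\emptyset.
\end{equation}
If $i_e$ is a hole of $p_y$, let $R^e_y$ be the test induced in $y$ by $R^\circ$ and the types $\bar h^e$ of the holes outside $p_y$. This test in turn induces $R_e$ in $i_e$. So, by the Product Lemma for $p_y$,
\begin{equation}\label{eq:active}
Y^e_y\subseteq\partial^\theta_{R^e_y}Y^{e-1}_y.
\end{equation}

\medskip\noindent\emph{4. Choosing the loop.}
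Mark the holes that are active at some stage. Walk from the root of $p$ to a hole, always moving to a child whose subtree contains at least half of the marked holes of the current subtree. Call a visited node a \emph{fork} if the subtree of the other child contains a marked hole. The number of marked holes in the current subtree drops from at least $2^c$ to $1$. It drops only at forks, and by at most a half each time. Hence there are at least $c$ forks.

List $c$ of them from the top as $y_1,\ldots,y_c$. For each $a$, choose a stage $e_a$ whose active hole lies in the subtree that leaves the walk at $y_a$. These stages are pairwise different. The hole active at $e_a$ belongs to $p_{y_b}$ iff $b\leq a$. So we can colour each pair $a<b$ with
\[\big(s_{y_a},\ R^{e_b}_{y_a},\ g^{e_a}_{y_b},\ \text{the truth value of } e_a<e_b\big).\]
Take a homogeneous set of size $5$ and renumber its elements as $1,\ldots,5$. Let $s,R,g$ be the first three components of the common colour. Then $s_{y_2}=s_{y_4}=s$, so the part of the walk from $y_2$ to $y_4$ is a loop $\lambda$ of $S$. Let $x_1,\ldots,x_\ell$ be the nodes of $p$ at its side holes, and let $x_i$ be the one that is a child of $y_3$.

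\medskip\noindent\emph{5. The loop is a replicator.}
We look at three of the stages.
\begin{itemize}
\item At the stage $e_1$ the active hole is outside $p_{y_2}$. All nodes $x_j$ have types, and both $y_2$ and $y_4$ have type $g$. Thus the vector $\bar f=(g^{e_1}_{x_j})_j$ satisfies $\lambda_{\bar f}(g)=g$.
\item At the stage $e_5$ the active hole is in $p_{y_4}$. All nodes $x_j$ have types, and the test in both $y_2$ and $y_4$ is $R$. Thus the vector $\bar f'=(g^{e_5}_{x_j})_j$ satisfies $R\lambda_{\bar f'}=R$.
\item At the stage $e_3$ the active hole is in $p_{x_i}$, the test in $y_2$ is $R$, and the type of $y_4$ is $g$. Put $v_j=g^{e_3}_{x_j}$ for $j\neq i$. Then $R^{e_3}_{x_i}$ is the test $R'$ from (R4).
\end{itemize}
By homogeneity, either $e_5<e_3<e_1$ or $e_1<e_3<e_5$. Let $(\bar u,\bar w)=(\bar f',\bar f)$ in the first case, and $(\bar u,\bar w)=(\bar f,\bar f')$ in the second. Then (R2) holds. In both cases $\bar u$ comes from a stage $e<e_3$, and $\bar w$ from a stage $e'>e_3$. By \eqref{eq:passive} and \eqref{eq:active},
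\[\emptyset\neq Y^{e'}_{x_i}\subseteq\Gamma_{w_i}Y^{e_3}_{x_i}\subseteq\Gamma_{w_i}\partial^\theta_{R'}Y^{e}_{x_i}\subseteq\Gamma_{w_i}\partial^\theta_{R'}\Gamma_{u_i}X_{s_{x_i}},\]
which is (R4). The same chain for $x_j$, with $\Gamma_{v_j}$ in place of $\partial^\theta_{R'}$, gives (R3). Condition (R1) is \eqref{eq:passive} for the node $y_2$ and the stage $e_1$.

Finally, $(s,R)$ is reachable from $(s^\circ,R^\circ)$. Take the walk from the root to $y_2$, with the types that its side nodes have at the stage $e_3$. The induced test is $R^{e_3}_{y_2}=R$, and the required intersections are non-empty by \eqref{eq:passive}.
\end{proof}

\section{The Algorithm}\label{sect:algorithm}

The number $K$ above was not obtained effectively. This does no harm, because it does not occur in the pattern.

\begin{prop}\label{recursion}
Given a safety automaton $S$ and $k<\omega$, one can compute $P_{\omega^k}(S)$ and $\partial^{\omega^k}S$ in time $(2^{k+1}|S|)^{n^{O(1)}}$.
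\end{prop}

\begin{proof}
Compute $H$ and $\Tests$. By Lemma~\ref{constructions} it is enough to find $P_{\omega^k}(S)$. We use recursion on $k$.

For $k=0$, observe that $\partial_RX_s\neq\emptyset$ iff some tree from $X_s$ is a limit of trees from $X_s$ on the other side of $L_R$. The latter trees can be taken of one type. So the condition is that $\Gamma_{h'}X_s$ meets $T_h$ for some types $h,h'$ exactly one of which meets $R$. This is decided by basic checks on $\Gamma S$.

Let $k\geq1$ and $\theta=\omega^{k-1}$. Construct $\Gamma S$ and $\Gamma\Gamma S$, and by one recursive call construct $\partial^\theta\Gamma S$. Basic checks on these automata tell us which of the sets
\[\Gamma_w\Gamma_v\Gamma_uX_r\qquad\text{and}\qquad\Gamma_w\partial^\theta_{R'}\Gamma_uX_r\quad(R'\in\Tests)\]
are non-empty. By Theorem~\ref{completeness}, it remains to find the pairs $(s,R)$ with $R\in\Tests$ that admit a $\theta$-replicator.

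Fix $s$, $R$ and $g$ satisfying (R1), and a variant of (R2). We search for the loop step by step from the top. Apart from the current state of $S$, it is enough to remember:
\begin{itemize}
\item for the vector that should preserve $R$, the test induced in the current node;
\item for the vector that should preserve $g$, the type of the current node;
\item for $\bar v$, the test induced in the current node if the step $i$ has not been made yet, and the type of the current node otherwise.
\end{itemize}
Each move chooses a step of $S$, the types of its side hole, and the new remembered values. It checks that these agree with the letter of the step, and that (R3) holds. One move is declared to be the step $i$, and checks (R4) instead. There the test $R'$ is determined by the step, the test remembered for $\bar v$ before the move, and the type remembered after it. The search starts from the state $s$ with the values $R,g,R$. It must end, after the step $i$, in the state $s$ with the values $R,g,g$.

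This is a reachability question in a graph with at most $2^{3n+1}|S|$ vertices. Reachability between pairs $(s,R)$ is a similar question in a smaller graph.

Each level of the recursion multiplies the number of states by $2^{O(n)}$ and makes a single recursive call. So all automata and graphs have size $(2^{k+1}|S|)^{O(n)}$, and the time bound follows from Lemma~\ref{basic}.
\end{proof}

\begin{cor}\label{residues}
If $L=L(A)\in\Delta^0_2$ and $1\leq\xi<\omega^\omega$, then a safety automaton recognising $\partial_L^\xi T$ can be computed in time $2^{\|\xi\|\cdot n^{O(1)}}$.
\end{cor}

\begin{proof}
Let $\xi=\omega^{k_1}+\dots+\omega^{k_r}$. Starting from the one-state automaton for $T$, apply Proposition~\ref{recursion} with $k_1,\ldots,k_r$ in this order. Each of the resulting automata has at most $2^{(n+1)r}$ states.
\end{proof}

\begin{algorithm}[ht]
\caption{The name of a regular language $L(A)\in\Delta^0_2$}\label{alg}
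\begin{algorithmic}[1]
\STATE $R:=\{q_0\}$; \ $\rho:=0$
\STATE $S:=$ the safety automaton with one state $s$ and $X_s=T$
\WHILE{$(s,R)\in P_1(S)$}
\STATE $k:=$ the least number such that $(s,R)\notin P_{\omega^{k+1}}(S)$
\STATE $S:=\partial^{\omega^k}S$; \ $s:=[s,R]$; \ $\rho:=\rho+\omega^k$
\ENDWHILE
\STATE $\sigma:=\{\,|h\cap R| : h\in H,\ X_s\cap T_h\neq\emptyset\,\}$
\STATE return $(\rho,\sigma)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=L(A)$.

(1) Decide whether $L\in\Delta^0_2$ by Proposition~\ref{tests}. If not, then $L\notin\Diff_\xi$. Suppose that $L\in\Delta^0_2$. By Proposition~\ref{names}, we have to check whether $L\cap\partial_L^\xi T$ is empty. For $\xi\geq\omega^\omega$ it always is, by Lemma~\ref{bound}. For $\xi<\omega^\omega$, use Corollary~\ref{residues} and the basic checks for the types containing $q_0$.

For the lower bound we use a standard reduction. Universality of nondeterministic automata on finite trees is EXPTIME-hard \cite{seidl}, and padding with a fresh letter transfers this to infinite trees. Given a regular language $L$ over at least two letters, fix a letter and let $M$ be the set of trees in which it occurs infinitely often on the leftmost path. Both $M$ and its complement are dense, so $M\notin\Delta^0_2$. An automaton for
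\[L'=\{a(t_0,t_1): a\in\Sigma,\ t_0\in L\text{ or }t_1\in M\}\]
can be built in polynomial time. If $L=T$, then $L'=T\in\Diff_\xi$. Otherwise $M\leq_WL'$, and so $L'\notin\Diff_\xi$.

(2) Run Algorithm~\ref{alg}, whose steps are effective by Proposition~\ref{recursion}. It maintains the invariant $X_s=\partial_L^\rho T\neq\emptyset$, so that $\rho+\rk_LX_s=\rk_LT$. By Lemma~\ref{bound}, these ranks are below $\omega^\omega$. Each iteration removes the first term from the normal form of $\rk_LX_s$ and appends it to $\rho$. Hence the loop stops with $\rho=\rk_LT$, and $(\rho,\sigma)$ is the name of $L$.

(3) Apply Theorem~\ref{gdelta} to both languages and to their complements. This effectively places each language in one of four groups: $\Delta^0_2$; $\Sigma^0_2$-complete; $\Pi^0_2$-complete; outside $\Sigma^0_2\cup\Pi^0_2$ and hard for both classes. The first group lies strictly below the others. The second and the third are two incomparable degrees, and the fourth lies strictly above them. The hypothesis says that the languages are not both in the fourth group. So the groups determine the answer, unless both languages are in $\Delta^0_2$. In that case compute their names and compare them by \eqref{eq:order}.
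\end{proof}

\end{document}
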